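\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Graded perfectoid rings via lifting of gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishizuka and Yoshikawa that graded perfectoid rings and graded perfect prisms form equivalent categories, including its adic version.
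The grading is carried from $R/pR$ to the ordinary perfect prism by the infinitesimal lifting property of Witt vectors, so no graded tilt and no graded Witt vectors have to be constructed.
The proof applies to every abelian grading group, with or without torsion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an abelian group $G$.
By a theorem of Bhatt and Scholze \cite{BS}, perfectoid rings are the same as perfect prisms.
With a view to projective geometry in mixed characteristic, Ishizuka and Yoshikawa \cite{IY} introduced $G$-graded versions of both notions and proved, for torsion-free $G$, that they are again equivalent.
The purpose of this paper is to give a simpler proof of that theorem.

We begin with the objects.
A $G$-graded ring $A$ is \emph{$L$-adically gradedwise complete}, for a homogeneous ideal $L$, if $A_g\to\varprojlim_n (A/L^n)_g$ is bijective for every $g\in G$.

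\begin{definition}[{\cite[Definitions 4.1 and 5.1]{IY}; see Remark~\ref{conventions}}]\label{def-main}
\leavevmode
\begin{itemize}
\item A \emph{graded perfectoid ring} is a $p$-adically gradedwise complete $G$-graded ring $R$ whose $p$-adic completion $\wh R$ is perfectoid. Morphisms are graded ring homomorphisms.
\item A \emph{graded perfect prism} is a pair $(A,I)$, where $A$ is a $G$-graded ring with a $\delta$-structure satisfying $\delta(A_g)\subseteq A_{pg}$ and $I$ is a homogeneous ideal, such that $A$ is $(p,I)$-adically gradedwise complete and its $(p,I)$-adic completion $(\wh A,I\wh A)$ is a perfect prism. Morphisms $(A,I)\to(A',I')$ are graded $\delta$-homomorphisms carrying $I$ into $I'$.
\end{itemize}
\end{definition}

The main theorem is the following. For torsion-free $G$ it is \cite[Theorem B]{IY}.

\begin{theoremA}[Theorem~\ref{equivalence}]\label{thmA}
The functor $(A,I)\mapsto A/I$ is an equivalence from graded perfect prisms to graded perfectoid rings.
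The completion functors $(A,I)\mapsto(\wh A,I\wh A)$ and $R\mapsto\wh R$ carry it to the equivalence of Bhatt and Scholze.
\end{theoremA}

In \cite{IY} this is deduced from a statement allowing other adic topologies \cite[Theorem 5.5]{IY}. We prove that statement too.

\begin{theoremA}[Theorem~\ref{adic-equivalence}]\label{thmB}
The same functor is an equivalence from graded adic perfect prisms to graded adic perfectoid rings \textup{(}Definition~\ref{def-adic}\textup{)}, and is again compatible with completion.
\end{theoremA}

As a consequence we recover the characterization \cite[Theorem A]{IY}. Here the hypothesis on $G$ is needed (Example~\ref{torsion-example}).

\begin{theoremA}[Section~\ref{sec-char}]\label{thmC}
Suppose that $G$ is torsion-free. For a $p$-adically gradedwise complete $G$-graded ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is graded perfectoid.
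\item Both $\wh R$ and $R_0$ are perfectoid.
\item For some topologically nilpotent $\varpi\in R_0$ with $p\in\varpi^pR_0$, the $p$-th power maps $R/\varpi R\to R/\varpi^pR$ and $R[\varpi^\infty]\to R[\varpi^\infty]$ are bijective.
\item $R\cong A/I$ as graded rings for some graded perfect prism $(A,I)$.
\end{enumerate}
\end{theoremA}

The proof in \cite{IY} first studies the degree-$0$ part on each side. It then constructs a graded tilt, graded Witt vectors and a graded map $\theta$ as limits of graded topological rings, and compares the resulting topologies.
We use none of these steps.
Let $(B,\xi B)$ be the ordinary perfect prism of $\wh R$.
The ring $B/(p,\xi)=R/pR$ is already graded, and a grading on a ring $C$ is a ring homomorphism $C\to C[G]$ satisfying two identities.
Homomorphisms out of $B$ lift uniquely along nilpotent thickenings.
Existence of lifts therefore supplies a candidate grading on each $B/(p,\xi)^n$.
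Uniqueness shows that it is a grading and that it is compatible with the Frobenius, with the map to $R/p^nR$, and with all morphisms.
Degrees are never divided by $p$, which is why $G$ may be arbitrary.

\begin{remark}
Graded structures on perfectoid rings and their tilts were first studied by Gabber and Ramero \cite[\S16.6]{GR}, to whom \cite{IY} attributes the equivalence of (1)--(3) in Theorem~\ref{thmC}.
Our two tools are classical: the dictionary between gradings and coactions \cite[Expos\'e I, 4.7.3]{SGA3}, and the lifting property behind Fontaine's universal thickening \cite[\S1.2]{Fon}.
Ishizuka and Yoshikawa have themselves used coactions to study derived graded modules and graded perfectoidization \cite{IY2,IY3}.
Our contribution is to obtain the equivalence by lifting the coaction from $R/pR$; we have not seen this argument elsewhere.
A few auxiliary arguments come from \cite{IY}. They are credited and proved where they occur, and no result of \cite{IY} is assumed.
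We do not discuss the theorems of \cite{IY} on perfectoidization, Andr\'e's lemma and perfectoid purity.
\end{remark}

\subsection*{Structure of this paper}
Section~\ref{sec-prelim} lists the ungraded facts that we quote and sets up homogeneous components in a completion.
Section~\ref{sec-lift} lifts gradings.
Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec-equiv}, and Theorem~\ref{thmC} in Section~\ref{sec-char}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and terminology}
Rings are commutative and unital, and ``graded'' means $G$-graded.
The group ring of $G$ over $C$ is $C[G]=\bigoplus_g CT^g$.
Complete means classically complete and separated.
If $L$ is a finitely generated ideal of $A$ and $B$ is the $L$-adic completion, then $B/L^nB=A/L^n$, and $B$ is complete for every finitely generated ideal contained in $LB$ \cite[Tags 05GG, 090T]{Stacks}.

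In a $\delta$-ring we write $\phi(x)=x^p+p\delta(x)$. The ring is \emph{perfect} if $\phi$ is bijective, and $\xi$ is \emph{distinguished} if $\delta(\xi)$ is a unit. We have
\begin{equation}\label{delta-rules}
\delta(xy)=\phi(x)\delta(y)+y^p\delta(x),\qquad \delta(x+y)\equiv\delta(x)+\delta(y)\pmod{xy}.
\end{equation}
If $L$ is an ideal containing $p$, then $\phi(L)\subseteq L$, and induction on $n$ gives $\delta(a+L^{n+1})\subseteq\delta(a)+L^n$. So $\delta$ extends by continuity to the $L$-adic completion.

\subsection{Perfect prisms}
Theorem~\ref{thmA} uses only the following facts about perfectoid rings.

\begin{theorem}[{\cite[Corollary 2.31, Lemmas 2.34 and 3.8, Theorem 3.10]{BS}}]\label{BS}
\leavevmode
\begin{enumerate}
\item The perfect prisms are the pairs $(B,\xi B)$ with $B$ a perfect $\delta$-ring, $\xi$ distinguished and $B$ complete for $(p,\xi)$. Every generator of $\xi B$ is distinguished.
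\item For such a pair, $B\cong W(B/pB)$ with $B/pB$ perfect, both $p$ and $\xi$ are nonzerodivisors, and $p^2y\in\xi B$ implies $py\in\xi B$.
\item The functor $(B,\xi B)\mapsto B/\xi B$ is an equivalence from perfect prisms to perfectoid rings. In particular $B/\xi B$ is $p$-adically complete.
\end{enumerate}
\end{theorem}

\subsection{Homogeneous components}
Let $B=\varprojlim_n B^{(n)}$ be the limit of a tower of graded rings with surjective graded transition maps, and give it the limit topology. Put
\[
B_g\coloneqq\varprojlim_n B^{(n)}_g,\qquad B_{\gr}\coloneqq\bigoplus_{g\in G}B_g\subseteq B .
\]
The graded ring $B_{\gr}$ surjects onto each $B^{(n)}$.
Every $b\in B$ has \emph{components} $b_g\in B_g$, computed in each $B^{(n)}$, and $\sum_g b_g$ converges to $b$.
When $B^{(n)}=A/L^n$, the ring $A$ is $L$-adically gradedwise complete exactly when $A\to B_{\gr}$ is bijective.

\begin{lemma}[{cf. \cite[Propositions 3.16 and 3.17, Lemma 3.18]{IY}}]\label{components}
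\leavevmode
\begin{enumerate}
\item If $N$ is a homogeneous ideal of $B_{\gr}$, then $NB\cap B_{\gr}=N$.
\item A limit $\theta\colon B\to C$ of graded homomorphisms $B^{(n)}\to C^{(n)}$ commutes with taking components. If $\theta$ is surjective, then so is $B_{\gr}\to C_{\gr}$.
\item Let $L,I$ be homogeneous ideals of a graded ring $A$, and let $B$ and $C$ be the $L$-adic completions of $A$ and $A/I$. If $IB$ is closed in $B$, then $C=B/IB$ and $C_{\gr}=B_{\gr}/IB_{\gr}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write an element of $NB$ as a finite sum $\sum_j x_jb_j$ with $x_j\in N$ homogeneous of degree $h_j$. Its component of degree $g$ is $\sum_jx_j(b_j)_{g-h_j}\in N$.

(2) The first claim can be checked at each level. If $\theta(b)=c\in C_g$, then $\theta(b_g)=c$.

(3) The tower $(I+L^n)/L^n$ has surjective transition maps, and its limit is the closure of $IB$. Thus $B\to C$ is surjective with kernel $IB$. Now apply (2) and (1).
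\end{proof}

\section{Lifting gradings}\label{sec-lift}

In this section $S$ is a perfect $\F_p$-algebra and $W\coloneqq W(S)$.
We include the proof of the following standard fact.

\begin{lemma}[{cf. \cite[\S1.2]{Fon}}]\label{lifting}
Let $\fn$ be a nilpotent ideal of a ring $D$, with $p\in\fn$. Then every ring homomorphism $W\to D/\fn$ lifts uniquely to $D$.
\end{lemma}

\begin{proof}
Choose $N$ with $\fn^{N+1}=0$. Recall that $x\equiv y \bmod \fn$ implies $x^{p^k}\equiv y^{p^k}\bmod \fn^{k+1}$.
Hence two lifts agree on $p^N$-th powers, in particular on Teichm\"uller elements. These generate $W/p^{N+1}W$ additively, so the two lifts are equal.

By the same congruence, the ghost component $(x_i)\mapsto\sum_{i=0}^N p^ix_i^{p^{N-i}}$ descends to a ring homomorphism $w\colon W_{N+1}(D/\fn)\to D$.
The given homomorphism factors through some $f\colon S\to D/\fn$, and $(s_i)\mapsto w\bigl((f(s_i^{1/p^N}))_{0\le i\le N}\bigr)$ is a lift.
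\end{proof}

Uniqueness implies that degrees can be tested modulo a nilpotent ideal.

\begin{lemma}\label{rigidity}
Let $f\colon C\to D$ be a ring homomorphism between graded rings, where the underlying ring of $C$ is a quotient of $W$.
Let $\fn$ be a nilpotent homogeneous ideal of $D$ containing $p$, and let $m\in\Z$.
If $f(C_g)\subseteq D_{mg}+\fn$ for all $g$, then $f(C_g)\subseteq D_{mg}$ for all $g$.
\end{lemma}

\begin{proof}
The two ring homomorphisms $C\to D[G]$ given by
\[
c\longmapsto\sum_g f(c)_g\,T^g\qquad\text{and}\qquad c\longmapsto\sum_g f(c_g)\,T^{mg}
\]
agree modulo the nilpotent ideal $\fn[G]$. By Lemma~\ref{lifting} they are equal. Evaluate them at $c\in C_g$.
\end{proof}

\begin{proposition}\label{lift-grading}
Let $M$ be an ideal of $W$ containing $p$, and let $W/M$ be given a grading.
Then each $W/M^n$ has a unique grading for which $W/M^n\to W/M$ is graded.
The transition maps $W/M^{n+1}\to W/M^n$ are graded, and the Frobenius $\phi$ sends $(W/M^n)_g$ into $(W/M^n)_{pg}$.
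\end{proposition}

\begin{proof}
Put $C\coloneqq W/M^n$ and $\fn\coloneqq M/M^n$.
The grading of $W/M$ defines a ring homomorphism $W\to(W/M)[G]$, $x\mapsto\sum_g\bar x_gT^g$.
By Lemma~\ref{lifting} it lifts to $W\to C[G]$.
The lift sends $M$ into $\fn[G]$, so it kills $M^n$ and induces a ring homomorphism
\[
\rho\colon C\longrightarrow C[G],\qquad \rho(c)\eqqcolon\sum_g c_gT^g .
\]
We claim that
\[
\sum_g c_g=c\quad\text{in }C,\qquad\quad \sum_{g,h}(c_g)_h\,T^gU^h=\sum_g c_g\,T^gU^g\quad\text{in }C[G\times G].
\]
In each identity both sides are ring homomorphisms in $c$, and they agree modulo $\fn$. So both identities hold by the uniqueness in Lemma~\ref{lifting}.
They say that $c$ is the sum of the $c_g$ and that $\rho(c_g)=c_gT^g$.
Therefore the subgroups $C_g\coloneqq\{c\mid\rho(c)=cT^g\}$ form a grading of $C$ that lifts the given one.

Uniqueness and the claim on transition maps are Lemma~\ref{rigidity} with $m=1$, applied to the identity and to the transition maps.
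Since $\phi$ is the $p$-th power map modulo $\fn$, the last claim is Lemma~\ref{rigidity} with $m=p$.
\end{proof}

\section{Graded perfect prisms and the categorical equivalence}\label{sec-equiv}

\subsection{Graded perfect prisms}
For a graded perfect prism $(A,I)$ we put $K\coloneqq(p,I)$. By definition $A=(\wh A)_{\gr}$.

\begin{lemma}\label{quotient}
Let $(A,I)$ be a graded perfect prism. Then $I$ is finitely generated, $I\wh A$ is closed in $\wh A$, and $A/I$ is a graded perfectoid ring with $p$-adic completion $\wh A/I\wh A$.
\end{lemma}

\begin{proof}
Being principal, $I\wh A$ is generated by finitely many homogeneous elements of $I$. These generate $I$ by Lemma~\ref{components}(1).
Hence $\wh A/K^n\wh A=A/K^n$.
The ideal $I\wh A$ is closed because $\wh A/I\wh A$ is $p$-adically separated.
The rest is Lemma~\ref{components}(3) with $L=K$.
\end{proof}

\subsection{Proof of the equivalence}

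\begin{theorem}\label{equivalence}
The functor $(A,I)\mapsto A/I$ from graded perfect prisms to graded perfectoid rings is an equivalence, compatible under completion with that of Theorem~\ref{BS}\textup{(3)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{quotient} the functor is well defined and compatible with completion.

\smallskip\noindent\textbf{Step 1. Full faithfulness.}
Let $(A,I)$ and $(A',I')$ be graded perfect prisms, and let $f\colon A/I\to A'/I'$ be graded.
The completion of $f$ comes from a unique morphism of perfect prisms $F\colon\wh A\to\wh{A'}$.
The induced map $A/K^n\to A'/K'^n$ is graded for $n=1$, where it is $f$ modulo $p$, and hence for all $n$ by Lemma~\ref{rigidity}.
So $F$ restricts to a graded $\delta$-homomorphism $A\to A'$.
It sends $I$ into $I'\wh{A'}\cap A'=I'$, and it induces $f$ because $A'/I'$ embeds in its completion.
Any morphism inducing $f$ has completion $F$, so it equals this restriction.

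\smallskip\noindent\textbf{Step 2. Construction of a graded $\delta$-ring.}
Let $R$ be a graded perfectoid ring.
Take a perfect prism $(B,\xi B)$ and a surjection $\theta\colon B\to\wh R$ with kernel $\xi B$, and put $M\coloneqq(p,\xi)$.
Proposition~\ref{lift-grading} lifts the grading of $B/M=R/pR$ to the tower $(B/M^n)_n$, whose limit is $B$. Set
\[
A\coloneqq B_{\gr},\qquad I\coloneqq A\cap\xi B .
\]
For $a\in A_g$ we have $p\delta(a)=\phi(a)-a^p\in A_{pg}$.
As $B$ has no $p$-torsion, the components of $\delta(a)$ in degrees other than $pg$ vanish.
So $\delta(A_g)\subseteq A_{pg}$, and $A$ is a $\delta$-subring of $B$ by \eqref{delta-rules}.

The maps $B/M^n\to R/p^nR$ induced by $\theta$ are graded by Lemma~\ref{rigidity}.
By Lemma~\ref{components}(2), $\theta$ restricts to a graded surjection $A\to(\wh R)_{\gr}=R$.
Its kernel is $I$. Thus $I$ is homogeneous and $A/I\cong R$.

\smallskip\noindent\textbf{Step 3. The pair $(A,I)$ is a graded perfect prism.}
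We first show that $IB=\xi B$.
Since $\theta$ commutes with taking components, every component $\xi_g$ lies in $I$.
Let $\xi'\in I$ be a finite partial sum of $\sum_g\xi_g$ with $\xi-\xi'\in M^2$, and write $\xi-\xi'=p^2y+\xi z$ with $y\in B$ and $z\in M$.
Then $p^2y\in\xi B$, so $py\in\xi B$ by Theorem~\ref{BS}(2), and $\xi-\xi'\in\xi M$.
Thus $\xi'$ is a unit multiple of $\xi$, which gives $IB=\xi B$.

It follows that $M^n=(p,I)^nB$. By Lemma~\ref{components}(1), the graded surjection $A\to B/M^n$ has kernel $(p,I)^n$.
Hence $A$ is $(p,I)$-adically gradedwise complete, and its completion is the perfect prism $(B,\xi B)$.
This proves essential surjectivity.
\end{proof}

\subsection{The adic version}

\begin{definition}\label{def-adic}
A \emph{graded adic perfectoid ring} is a graded perfectoid ring with the $J$-adic topology, for some finitely generated homogeneous ideal $J\ni p$ for which it is gradedwise complete.
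A \emph{graded adic perfect prism} is a graded perfect prism $(A,I)$ with the $L$-adic topology, for some finitely generated homogeneous ideal $L\supseteq(p,I)$ for which $A$ is gradedwise complete.
Morphisms are required to be continuous.
\end{definition}

Paired with their completions, these are the \emph{pro-$G$-graded} perfectoid rings and perfect prisms of \cite[Theorem 5.5]{IY}.
Given Theorem~\ref{equivalence}, we only have to match the two completeness conditions.
We use two more ungraded facts. Perfectoid rings are reduced \cite[\S2.1.3]{CS}. If a ring is derived complete for a finitely generated ideal, then the intersection of the powers of that ideal is nilpotent \cite[Tag 0G3I]{Stacks}.
They are combined here as in Step~1 of the proof of \cite[Theorem 5.5]{IY}.

\begin{proposition}\label{adic-complete}
Let $(A,I)$ be a graded perfect prism, let $L\supseteq(p,I)$ be a finitely generated homogeneous ideal, and let $B$ be the $L$-adic completion of $A$.
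\begin{enumerate}
\item The pair $(B,IB)$ is a perfect prism, and $B/IB$ is the $L$-adic completion of $A/I$.
\item The ring $A$ is $L$-adically gradedwise complete if and only if $A/I$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ generate $I\wh A$. Note that $B$ is also the $L$-adic completion of $\wh A$.

(1) The ideal $\phi(L\wh A)$ lies in $L\wh A$. It contains $p$, hence $x^p$ for all $x\in L$, and hence a power of $L\wh A$.
So $\phi$ is a homeomorphism of $\wh A$ for the $L$-adic topology, and $B$ is a perfect $\delta$-ring.
As $B$ is complete for $(p,\xi)$ and $\xi$ is distinguished, $(B,\xi B)$ is a perfect prism.
The ring $B/\xi B$ is perfectoid, so it is reduced. It is derived $L$-complete, being the cokernel of a map of $L$-adically complete modules \cite[Tag 091U]{Stacks}.
It is therefore $L$-adically separated. This means that $IB$ is closed, so Lemma~\ref{components}(3) applies.

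(2) By Lemma~\ref{components}(3), we must show that $\iota\colon A\to B_{\gr}$ is bijective if and only if it is bijective modulo $I$.
One direction is clear. Suppose that $\iota$ is bijective modulo $I$.

Let $Q\coloneqq\Ker(\wh A\to B)$. The components of an element of $Q$ lie in $\Ker\iota\subseteq I$. Since $\xi\wh A$ is closed, $Q\subseteq\xi\wh A$.
As $\xi$ is a nonzerodivisor in $B$, we get $Q=\xi Q\subseteq\bigcap_n\xi^n\wh A=0$. So $\iota$ is injective.

Let $b\in B_g$. Since $I^nB_{\gr}=\iota(I^n)+I^{n+1}B_{\gr}$ for all $n\ge0$, we can choose $x_n\in I^n\cap A_g$ successively so that $b-\iota(x_0+\dots+x_n)\in I^{n+1}B_{\gr}$.
The series $\sum_nx_n$ converges in $A_g$ for the $(p,I)$-adic topology, and its sum maps to $b$.
\end{proof}

\begin{theorem}\label{adic-equivalence}
The functor $(A,I)\mapsto A/I$, with the quotient topology, is an equivalence from graded adic perfect prisms to graded adic perfectoid rings.
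Completion for the given topologies carries it to the equivalence of Theorem~\ref{BS}\textup{(3)}.
\end{theorem}

\begin{proof}
Since $I$ is finitely generated, $L\mapsto L/I$ is a bijection from the finitely generated homogeneous ideals of $A$ containing $(p,I)$ to those of $A/I$ containing $p$.
By Proposition~\ref{adic-complete}(2) it respects gradedwise completeness.
A morphism $F\colon(A,I)\to(A',I')$ is continuous for $L$ and $L'$ exactly when $F(L^n)\subseteq L'$ for some $n$. This can be tested modulo $I'$, because $I'\subseteq L'$.
The equivalence now follows from Theorem~\ref{equivalence}, and the compatibility from Proposition~\ref{adic-complete}(1).
\end{proof}

\begin{remark}\label{conventions}
We compare our conventions with those of \cite[\S5]{IY}, where two conditions on prisms are implicit.

First, gradedwise completeness is not written in the definition of a graded perfect prism, but it is used in \cite[Remark 5.2]{IY}.
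It is necessary: otherwise $(\Z_{(p)},(p))$ and $(\Z_p,(p))$, trivially graded, would be non-isomorphic objects with the same quotient $\F_p$.
Second, the topology of a pro-graded perfect prism is taken to be adic in the proofs of \cite[Proposition 5.3 and Theorem 5.5]{IY}, as it is by definition on the perfectoid side.

In the pro-graded case, \cite{IY} asks for gradedwise completeness only for an ideal of definition $L$ containing a power of $K=(p,I)$. This implies gradedwise completeness for $K$, so Definition~\ref{def-adic} omits no object.
Indeed, $I$ is finitely generated by the argument of Lemma~\ref{quotient}, applied in the $L$-adic completion, and $A$ is clearly $K$-adically separated.
A series $\sum_m x_m$ with $x_m\in K^m\cap A_g$ converges $L$-adically.
Given homogeneous generators $z_1,\dots,z_s$ of $K^n$, write $x_m=\sum_jz_jx_{m,j}$ for $m\ge n$, with $x_{m,j}\in K^{m-n}\cap A_{g-\deg z_j}$.
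Then $\sum_{m\ge n}x_m=\sum_jz_j\sum_{m\ge n}x_{m,j}\in K^n$, so the series converges $K$-adically.
\end{remark}

\section{Characterizations of graded perfectoid rings}\label{sec-char}

The statements about degree $0$, which precede the equivalence in \cite{IY}, can now be deduced from it.
The idea of taking the degree-$0$ component of an expression for $p$ is from \cite[Proposition 5.3]{IY}.

\begin{proposition}\label{degree-zero}
Let $G$ be torsion-free and let $(A,I)$ be a graded perfect prism. Then $I=dA$ for some $d\in A_0$, and $(A_0,dA_0)$ is a perfect prism.
\end{proposition}

\begin{proof}
Since $pg=0$ only for $g=0$, we have $\phi(a)_0=\phi(a_0)$ for $a\in\wh A$. So the $\delta$-ring $A_0$ is perfect.

Let $\xi$ generate $I\wh A$, and put $M\coloneqq(p,\xi)$.
After dividing $\xi$ by the unit $\phi^{-1}(\delta(\xi))$, we may assume that $\phi(\xi)\equiv p\bmod M^2$.
Put $d\coloneqq\xi_0$. It lies in $I$, as the proof of Lemma~\ref{components}(1) shows.
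Taking degree-$0$ components gives $\phi(d)\equiv p\bmod M^2$, and applying $\delta$ gives $\phi(\delta(d))\equiv\delta(p)\equiv1\bmod M$.
So $\delta(d)$ is a unit of $\wh A$, and hence of $A_0$.

Write $d=c\xi$. Then $\delta(d)\equiv\phi(c)\delta(\xi)\bmod M$ by \eqref{delta-rules}, so $c$ is a unit, and $I=dA$ by Lemma~\ref{components}(1).
Finally $K^n\cap A_0=(p,d)^nA_0$, so $A_0$ is complete for $(p,d)$.
\end{proof}

Condition (3) of Theorem~\ref{thmC} rests on the following ungraded criterion, in which $P[\varpi^\infty]$ denotes the set of elements killed by a power of $\varpi$.

\begin{theorem}[{\cite[Theorem 3.50 and Remark 3.51]{INS}}]\label{criterion}
Let $P$ be a $\varpi$-adically complete ring with $p\in\varpi^pP$. Then $P$ is perfectoid if and only if the $p$-th power maps $P/\varpi P\to P/\varpi^pP$ and $P[\varpi^\infty]\to P[\varpi^\infty]$ are bijective.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
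Conditions (1) and (4) are equivalent by Theorem~\ref{equivalence}.
They imply (2) by Proposition~\ref{degree-zero}, and (2) implies (1) by definition.
If (2) holds, then $R_0$ contains an element $\varpi$ such that $\varpi^p$ is a unit multiple of $p$ \cite[Lemma 3.9]{BMS}.

It remains to fix a topologically nilpotent $\varpi\in R_0$ with $p\in\varpi^pR_0$, and to show that the bijectivity conditions in (3) hold for $R$ if and only if they hold for $\wh R$. Theorem~\ref{criterion} then finishes the proof.
The $\varpi$-adic and $p$-adic topologies coincide, so $R/\varpi^iR=\wh R/\varpi^i\wh R$ for all $i$.

Suppose that the $p$-th power map is bijective on $P[\varpi^\infty]$, where $P$ is either $R$ or $\wh R$.
We argue as in \cite[Lemma 2.6]{IY}. If $x\in P$ and $\varpi^{p^n}x=0$, write $x=y^{p^n}$ with $y\in P[\varpi^\infty]$. Then $(\varpi y)^{p^n}=0$, so $\varpi y=0$ and $\varpi x=0$.
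In both cases, therefore, $\varpi$ kills $R[\varpi^\infty]$, and so $R[\varpi^\infty]\cap\varpi R=0$.
The components of an element of $\wh R[\varpi^\infty]$ lie in $R[\varpi^\infty]$, and all but finitely many lie in $\varpi R$ and thus vanish.
Hence $\wh R[\varpi^\infty]=R[\varpi^\infty]$, as required.
\end{proof}

We end with an example that is covered by Theorem~\ref{thmA} but lies outside the setting of \cite{IY}.

\begin{example}\label{torsion-example}
Let $G=\Z[1/p]/\Z$, and let $a$ range over $\Z[1/p]\cap[0,1)$. The ring
\[
R=\Z_p[p^{1/p^\infty}]=\bigoplus_a\Z_p\,p^a
\]
is graded perfectoid. Its graded perfect prism is $A=\bigoplus_a\Z_p[[t]]\,t^a$ with $\phi(t^a)=t^{pa}$ and $I=(p-t)$.
The degree-$0$ part $R_0=\Z_p$ is not perfectoid, so Theorem~\ref{thmC} fails for this $G$.
\end{example}

\begin{thebibliography}{SGA3}

\bibitem[BMS18]{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

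\bibitem[BS22]{BS}
B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem[\v{C}S24]{CS}
K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem[Fon94]{Fon}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[GR18]{GR}
O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, Release 7.5, arXiv:math/0409584.

\bibitem[INS25]{INS}
S.~Ishiro, K.~Nakazato and K.~Shimomoto, \emph{Perfectoid towers and their tilts: with an application to the \'etale cohomology groups of local log-regular rings}, Algebra Number Theory \textbf{19} (2025).

\bibitem[IY25]{IY}
R.~Ishizuka and S.~Yoshikawa, \emph{Graded perfectoid rings}, arXiv:2511.02322.

\bibitem[IY26a]{IY2}
R.~Ishizuka and S.~Yoshikawa, \emph{Derived graded modules}, arXiv:2601.19164.

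\bibitem[IY26b]{IY3}
R.~Ishizuka and S.~Yoshikawa, \emph{Algebraization of absolute perfectoidization via section rings}, arXiv:2604.02682.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. \textbf{151}, Springer, 1970.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
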